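# A short proof of the root-cluster theorem for percolation on Crump–Mode–Jagers trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berzunza determined the size of the root cluster for bond percolation on a large Crump–Mode–Jagers tree when the retention probability tends to 1 at an arbitrary rate. We give a short proof based on two elementary estimates. The first says that if the normalised mean cluster size is close to its limit on one long time window, it stays close forever. The second says that the first $k$ generations determine the normalised cluster size up to a geometrically small error. The proof needs no uniform renewal theorem and no variance asymptotics. It also removes one hypothesis and corrects the limiting constant.

## 1. Introduction

### The model

Individuals are labelled by finite words $u$ of positive integers, and $|u|$ is the generation of $u$. Each has an independent copy $(\Xi_u,\phi_u)$ of a pair $(\Xi,\phi)$. Here $\Xi=\sum_{i=1}^N\delta_{\xi_i}$, with $N\le\infty$, is a point process on $[0,\infty)$. The *characteristic* $\phi$ is a nonnegative càdlàg random function on $[0,\infty)$ that is not almost surely identically zero. It may depend on $\Xi$.

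The root is born at time $\sigma_\varnothing=0$, and the $i$-th child of $u$ at time $\sigma_{ui}=\sigma_u+\xi_{u,i}$. Sums over $u$ run over individuals that are actually born. Let $T(t)$ be the family tree of those born by time $t$, and put

$$
Z(t)=|T(t)|,\qquad Z^\phi(t)=\sum_{u:\,\sigma_u\le t}\phi_u(t-\sigma_u),\qquad \tau_n=\inf\{t\ge0: Z^\phi(t)\ge n\}.
$$

Write $\mu=\mathbb E\,\Xi$, $\hat\Xi(\lambda)=\sum_i e^{-\lambda\xi_i}$ and $\hat\mu(\lambda)=\mathbb E\,\hat\Xi(\lambda)$. The hypotheses, numbered as in [4], are:

- **(A1)** $\mu(\{0\})<1$.
- **(A2)** $\mu$ is not concentrated on any lattice $h\mathbb Z$.
- **(A3)** $N\ge1$ almost surely.
- **(A4)** $1<\hat\mu(\theta)<\infty$ for some $\theta>0$.
- **(A5)** $\mathbb E[\hat\Xi(\theta)^2]<\infty$ for this $\theta$.

The function $\hat\mu$ decreases strictly and continuously on $[\theta,\infty)$, with limit $\mu(\{0\})<1$. So for $1/\hat\mu(\theta)<p\le1$ there is a unique $\alpha_p>\theta$ with

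$$
p\,\hat\mu(\alpha_p)=1,
$$

and $\alpha_p\uparrow\alpha:=\alpha_1$ as $p\uparrow1$. The last hypothesis is:

- **(A6)** $\mathbb E\sup_{t\ge0}e^{-\theta' t}\phi(t)<\infty$ for some $0<\theta'<\alpha$.

The following two constants are then positive and finite:

$$
\bar\mu=-\hat\mu'(\alpha)=\int t e^{-\alpha t}\mu(dt),\qquad b=\mathbb E\int_0^\infty \alpha e^{-\alpha t}\phi(t)\,dt .
$$

In [4] they are written $\bar\mu(\alpha)$ and $\mathbb E[\hat\phi(\alpha)]$.

Keep each edge of $T(\tau_n)$ independently with probability $p_n$. Let $C_n$ be the number of vertices in the cluster of the root.

**Theorem.** *Assume (A1)–(A6), and let $p_n\in(0,1)$ be any sequence tending to $1$. Then*

$$
n^{-\alpha_{p_n}/\alpha}\,C_n\longrightarrow \frac1b\quad\text{in probability},\qquad\text{and}\qquad \alpha-\alpha_{p_n}\sim\frac{1-p_n}{\bar\mu}.
$$

*In particular, $C_n/n$ converges in probability to*

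1. *$0$, if $(1-p_n)\ln n\to\infty$;*
2. *$b^{-1}e^{-c/(\alpha\bar\mu)}$, if $(1-p_n)\ln n\to c\in(0,\infty)$;*
3. *$b^{-1}$, if $(1-p_n)\ln n\to0$.*

### The constant

This is Theorem 1 of Berzunza [4], with one necessary correction. The arXiv version of [4] prints $b$ in place of $1/b$. Its Proposition 1(ii) correctly states that $Z(\tau_n)/n\to1/b$, but the constant is inverted when that proposition is applied.

The two statements agree when $\phi\equiv1$. To see that the printed one cannot hold in general, take a unit-rate Poisson process for $\Xi$ and take $\phi\equiv2$. Then $b=2$, while the whole tree $T(\tau_n)$ has only $\lceil n/2\rceil$ vertices. So $C_n/n$ cannot tend to $2$.

### Previous work

Bertoin [2] gave a criterion for a giant root cluster in terms of the heights of random vertices. It yields case 2 for random recursive trees, preferential attachment trees and binary search trees. Bertoin and Uribe Bravo [3] treated the clusters of scale-free trees as branching processes with rare mutations. Baur [1] covered all regimes $p_n\to1$ for random recursive trees.

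To my knowledge, the only proof for general Crump–Mode–Jagers trees is that of [4]. Besides Nerman's law of large numbers, it uses four ingredients:

- a key renewal theorem that is uniform over a family of distributions (see [10]);
- variance asymptotics, uniform in $p$, for three different characteristics;
- $L^2$ convergence, uniform in $p$, of Nerman's continuous-time martingale;
- a Cauchy argument for the double limit $p\to1$, $t\to\infty$.

### What is new

The two inequalities (5) and (7) below replace all four ingredients. Inequality (5) reduces the double limit of the mean to the ordinary renewal theorem. Inequality (7) reduces the double limit of the process to dominated convergence in a fixed generation. No limiting variance is computed, and no martingale limit for $p<1$ is constructed.

The characteristic $\phi$ appears in neither estimate. As a result, the additional hypothesis (A7) of [4], on the variance of $\phi$, is not needed. We also justify the passage from deterministic times to the random time $\tau_n$, which [4] leaves implicit.

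The view of the root cluster as a thinned branching process is taken from [3, 4]. The tilted random walk and the device of revealing the tree one generation at a time are standard; see for example [5, 6, 7].

### Results quoted

We quote two classical theorems. Both are applied only to the unpercolated process, and neither involves uniformity in a parameter.

**Key renewal theorem** ([9, §3.10], for an exponential function). *Let $(S_k)_{k\ge0}$ be a random walk from $0$ whose steps are nonnegative, non-lattice and of finite mean. Then for $\lambda>0$,*

$$
\mathbb E\sum_{k:\,S_k\le t}e^{-\lambda(t-S_k)}\longrightarrow\frac1{\lambda\,\mathbb E S_1}\qquad(t\to\infty).
$$

**Nerman's law of large numbers** ([8, Theorem 5.4]; for positivity see [7, Corollary 4.2]). *Under (A1)–(A6) there is a random variable $Y\in(0,\infty)$ such that, almost surely,*

$$
e^{-\alpha t}Z(t)\to Y\qquad\text{and}\qquad e^{-\alpha t}Z^\phi(t)\to bY. \tag{1}
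$$

Nerman's Conditions 5.1 and 5.2 hold by (A4) and (A6), with dominating function $e^{-\varepsilon t}$ for small $\varepsilon>0$.

## 2. Setup

Fix $p_0\in(1/\hat\mu(\theta),1)$ with $2\alpha_{p_0}>\alpha$. Put $\gamma=\alpha_{p_0}-\theta>0$ and $\rho=\hat\mu(2\alpha_{p_0})<1$. From now on $p\in[p_0,1]$, so that

$$
\alpha_p\ge\theta+\gamma,\qquad \hat\mu(2\alpha_p)\le\rho .
$$

The letter $K$ denotes finite constants that depend only on the law of $\Xi$, on $\theta$ and on $p_0$. The notation $(p,t)\to(1,\infty)$ means the joint limit, with no relation between $p$ and $t$. The value $p=1$ is allowed.

Give each $u\ne\varnothing$ an independent uniform variable $V_u\in(0,1)$, and keep the edge from $u$ to its parent if $V_u\le p$. Let $I_u=I_u(p)$ be the indicator that $u$ is connected to the root. The root cluster of $T(t)$ has size

$$
Z_p(t)=\sum_u I_u\mathbf 1_{\{\sigma_u\le t\}}.
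$$

Thus $Z_1=Z$, and we may take $C_n=Z_{p_n}(\tau_n)$. Define

$$
X_p(t)=e^{-\alpha_pt}Z_p(t),\qquad m_p(t)=\mathbb E X_p(t).
$$

Both vanish for $t<0$.

By independence along lines of descent, for measurable $f\ge0$,

$$
\mathbb E\sum_{|u|=k}I_uf(\sigma_u)=p^k\int f\,d\mu^{*k}. \tag{2}
$$

In particular, $\mathbb EZ(t)=\sum_k\mu^{*k}[0,t]\le e^{2\alpha t}\sum_k\rho^k<\infty$.

## 3. The mean

**Lemma 1.** *We have $m_p(t)\le K$ for all $p$ and $t$. Moreover, $m_p(t)\to a:=1/(\alpha\bar\mu)$ as $(p,t)\to(1,\infty)$.*

*Proof.* Let $(S_k)$ be the random walk from $0$ whose step law is the probability measure $pe^{-\alpha_ps}\mu(ds)$. Then $S_k$ has law $p^ke^{-\alpha_ps}\mu^{*k}(ds)$, so (2) gives

$$
m_p(t)=\mathbb E\sum_{k:\,S_k\le t}e^{-\alpha_p(t-S_k)}. \tag{3}
$$

For $p=1$ the steps have mean $\bar\mu$, so $m_1(t)\to a$ by the key renewal theorem.

Consider any closed interval of length 1. By the Markov property at the first visit, the expected number of visits of the walk to it is at most $\sum_k\mathbb P(S_k\le1)\le\mathbb EZ(1)$. Summing over the intervals $[s-j-1,s-j]$, $j\ge0$, we get

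$$
\mathbb E\sum_{k:\,S_k\le s}e^{-\gamma(s-S_k)}\le K\qquad(s\ge0). \tag{4}
$$

Since $\alpha_p\ge\gamma$, this proves $m_p\le K$.

Let $s\ge0$ and $\ell>0$, and let $s+R$ be the first position of the walk strictly above $s$. Markov's inequality gives $\mathbb P(S_1>y)\le e^{-\gamma y}\,\mathbb Ee^{\gamma S_1}\le\hat\mu(\theta)e^{-\gamma y}$. Hence, by (4),

$$
\mathbb P(R>\ell)=\sum_k\mathbb P(S_k\le s,\ S_{k+1}>s+\ell)\le\hat\mu(\theta)\,\mathbb E\sum_{k:\,S_k\le s}e^{-\gamma(s+\ell-S_k)}\le Ke^{-\gamma\ell}.
$$

Restarting the walk at $s+R$ in (3) gives

$$
m_p(s+2\ell)=e^{-2\alpha_p\ell}\,m_p(s)+\mathbb E\,m_p(2\ell-R).
$$

If $R\le\ell$, then $2\ell-R\in[\ell,2\ell]$. Since $m_p\le K$ and $s\ge0$ is arbitrary, it follows that

$$
\sup_{t\ge2\ell}|m_p(t)-a|\ \le\ \sup_{\ell\le t\le2\ell}|m_p(t)-a|+Ke^{-\gamma\ell}. \tag{5}
$$

For fixed $\ell$, we have $m_p\to m_1$ uniformly on $[0,2\ell]$ as $p\to1$. Indeed $\alpha_p\to\alpha$, and on that interval

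$$
0\le\mathbb EZ(t)-\mathbb EZ_p(t)\le\sum_k(1-p^k)\,\mu^{*k}[0,2\ell]\longrightarrow0 .
$$

So (5) yields

$$
\limsup_{(p,t)\to(1,\infty)}|m_p(t)-a|\le\sup_{t\ge\ell}|m_1(t)-a|+Ke^{-\gamma\ell}.
$$

Let $\ell\to\infty$. ∎

## 4. The cluster follows the whole tree

**Lemma 2.** *$\mathbb E|X_p(t)-X_1(t)|\to0$ as $(p,t)\to(1,\infty)$.*

*Proof.* Let $\mathcal F_k$ be generated by $\Xi_u$ and $(V_{ui})_{i\ge1}$ for all $|u|<k$. It determines $\sigma_u$ and $w_u:=I_ue^{-\alpha_p\sigma_u}$ for $|u|\le k$. Given $\mathcal F_k$, the individuals of generation $k$ start independent copies of the percolated process. Therefore

$$
M_k:=\mathbb E[X_p(t)\mid\mathcal F_k]=e^{-\alpha_pt}\sum_{|u|<k}I_u\mathbf 1_{\{\sigma_u\le t\}}+\sum_{|u|=k}w_u\,m_p(t-\sigma_u). \tag{6}
$$

*Late generations matter little.* By (6), $M_{k+1}$ is an $\mathcal F_k$-measurable variable plus $\sum_{|u|=k}w_uH_u$, where

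$$
H_u=\sum_i\mathbf 1_{\{V_{ui}\le p\}}\,e^{-\alpha_p\xi_{u,i}}\,m_p(t-\sigma_u-\xi_{u,i}).
$$

Given $\mathcal F_k$, the $H_u$ with $|u|=k$ are independent. Lemma 1 gives $0\le H_u\le K\hat\Xi_u(\theta)$, so their conditional variances are at most $K$ by (A5). Using (2),

$$
\mathbb E(M_{k+1}-M_k)^2=\mathbb E\operatorname{Var}(M_{k+1}\mid\mathcal F_k)\le K\,\mathbb E\sum_{|u|=k}w_u^2=K\big(p\hat\mu(2\alpha_p)\big)^k\le K\rho^k.
$$

The variable $X_p(t)$ is integrable and measurable with respect to $\sigma(\bigcup_k\mathcal F_k)$, so $M_k\to X_p(t)$ in $L^1$ as $k\to\infty$. Summing the increments gives, for all $p$, $t$ and $k$,

$$
\mathbb E|X_p(t)-M_k|\le K\rho^{k/2}. \tag{7}
$$

*Early generations are unaffected by percolation in the limit.* Fix $k$ and let $(p,t)\to(1,\infty)$ in (6). The first term has mean at most

$$
e^{-\alpha_pt}\sum_{j<k}\mu^{*j}[0,t]\le e^{-\gamma t}\sum_{j<k}\hat\mu(\theta)^j\longrightarrow0.
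$$

In the second term, each $I_u$ is eventually $1$, so each summand tends to $ae^{-\alpha\sigma_u}$ by Lemma 1. The summands are bounded by $Ke^{-\theta\sigma_u}$, and $\mathbb E\sum_{|u|=k}e^{-\theta\sigma_u}=\hat\mu(\theta)^k<\infty$. By dominated convergence,

$$
M_k\longrightarrow a\sum_{|u|=k}e^{-\alpha\sigma_u}\quad\text{in }L^1.
$$

The same limit is obtained when $p$ is held equal to $1$. Applying (7) once to $X_p(t)$ and once to $X_1(t)$, we get

$$
\limsup_{(p,t)\to(1,\infty)}\mathbb E|X_p(t)-X_1(t)|\le2K\rho^{k/2}.
$$

Let $k\to\infty$. ∎

## 5. Proof of the theorem

Put $t_n=\alpha^{-1}\ln n$, and define the real random variable $x_*$ by $bYe^{\alpha x_*}=1$.

Almost surely $Z^\phi$ is locally bounded, and $Z^\phi(t)\sim bYe^{\alpha t}$ by (1). Its running supremum therefore has the same asymptotics. So, almost surely, for every real $x$,

$$
\frac1n\sup_{0\le s\le t_n+x}Z^\phi(s)\longrightarrow e^{\alpha(x-x_*)}.
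$$

The limit is less than $1$ for $x<x_*$ and greater than $1$ for $x>x_*$. Hence

$$
\tau_n-t_n\to x_*\quad\text{almost surely.} \tag{8}
$$

Now consider the nondecreasing random functions

$$
F_n(x)=n^{-\alpha_{p_n}/\alpha}Z_{p_n}(t_n+x)=e^{\alpha_{p_n}x}X_{p_n}(t_n+x).
$$

By Lemma 2 and (1), $F_n(x)\to Ye^{\alpha x}$ in probability for each fixed $x$. Every subsequence thus has a further subsequence along which, almost surely, this convergence holds for all rational $x$. For rationals $x<x_*<y$, monotonicity and (8) give

$$
F_n(x)\le n^{-\alpha_{p_n}/\alpha}C_n\le F_n(y)\quad\text{for all large }n.
$$

Let $n\to\infty$ along the further subsequence, and then let $x\uparrow x_*$ and $y\downarrow x_*$. The middle term converges almost surely to $Ye^{\alpha x_*}=1/b$. Since the first subsequence was arbitrary, $n^{-\alpha_{p_n}/\alpha}C_n\to1/b$ in probability.

Finally, $\hat\mu$ is differentiable at $\alpha>\theta$, so as $p\uparrow1$,

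$$
\frac{1-p}{p}=\hat\mu(\alpha_p)-\hat\mu(\alpha)\sim\bar\mu\,(\alpha-\alpha_p).
$$

This is the second assertion. It gives

$$
n^{\alpha_{p_n}/\alpha-1}=\exp\Big(-(1+o(1))\,\frac{(1-p_n)\ln n}{\alpha\bar\mu}\Big),
$$

and cases 1–3 follow. ∎

**Remark.** Lemmas 1 and 2 do not use (A3). Without (A3), the limits (1) still hold, with $Y>0$ almost surely on the survival event $\{Z(\infty)=\infty\}$ [7, 8]. Section 5 applies unchanged on that event. The theorem therefore holds conditionally on survival, as needed for the splitting trees of [4, §3.5].
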